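# Solovay's inaccessible and Souslin ccc ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Cohen forcing is the only Souslin ccc forcing with a generic real for which Solovay's theorem, including its uniformization clause, can be had without an inaccessible cardinal. If $I$ is the ideal of any other such forcing, and all $\Sigma^1_3$ subsets of the plane are measurable for the Fubini square of $I$, then $\forall a\in\mathbb R\;(\omega_1^{L[a]}<\omega_1)$. If the forcing adds a dominating real, measurability of the $\Sigma^1_2$ subsets of the line is already enough.

## Introduction

We ask which definable ccc ideals need an inaccessible cardinal for their regularity theory. The ideals under consideration are the following.

**Definition** (cf. [JS], [Sh 4]). A ccc p.o. $\mathbb Q\subseteq\omega^\omega$ is *Souslin* if $\mathbb Q$, $\le$ and $\perp$ are $\Sigma^1_1$. A name $\dot r$ for an element of $2^\omega$ is a *generic real* if there is a Borel set $Z\subseteq\omega^\omega\times2^\omega$ such that $\Vdash(p\in\dot G\Leftrightarrow\dot r\in Z_p)$ for all $p\in\mathbb Q$. We let

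- $I$ be the ideal generated by the Borel sets $B$ with $\Vdash\dot r\notin B$;
- $I^2$ be the ideal generated by the Borel sets $B\subseteq2^\omega\times2^\omega$ with $\{x;\ B_x\notin I\}\in I$.

Throughout, $\mathbb Q$ is an atomless Souslin ccc forcing with a generic real. Starting from an inaccessible, Solovay [So] built a model of $ZF+DC$ satisfying

$(U_I)$ *every subset of the plane with non-empty vertical sections is uniformized by a Borel function outside a set in $I$.*

He did this for measure and category, and his proof works for all our ideals. The principle $(U_I)$ implies that all sets are measurable, both for $I$ and for $I^2$. Shelah separated the two classical cases.

(\*) *For the meager ideal no inaccessible is needed* ([Sh 1] for the Baire property, [Sh 2] for uniformization).

(\*\*) *If all $\Sigma^1_3$ sets are Lebesgue measurable, then $\forall a\;(\omega_1^{L[a]}<\omega_1)$* ([Sh 1]; see also [Ra]).

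It is natural to ask on which side the other ideals fall. Horowitz and Shelah [HS 1, HS 2] pose the problem of classifying Souslin ccc forcings by the consistency strength of their regularity properties. Inaccessibles are known to be necessary in particular cases, such as Hechler and eventually different forcing [BL 1, BL 2]. Forcings which add a Hechler real are treated in [HS 1] under $DC_{\omega_1}$.

We carry out the classification for $(U_I)$ and for measurability in the plane: *every $\mathbb Q$ other than Cohen forcing needs an inaccessible* (Theorem 4 and Corollary 3 in § 3). For measurability on the line alone our answer is partial. It covers the forcings which add a dominating real (Theorem 3), and the general case remains open.

The main tool is the argument by which Brendle [Br], building on Cichoń and Pawlikowski [CP], obtained inaccessibility from Amoeba-absoluteness. A Cohen real assigns a small set to each old real, and it can be steered so that finitely many of these sets cover everything. In § 1 we adapt this argument to arbitrary Souslin ccc ideals. In § 2 we treat the forcings which add no Cohen real. There, large disjoint families in a submeasure algebra take over the steering.

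**Notation.** We work in $ZFC$ unless stated otherwise, and pointclasses are boldface. A set is $J$-*measurable* if it differs from a Borel set by a member of the ideal $J$, and $\Gamma(J)$ says that all sets in $\Gamma$ are $J$-measurable. The words *null*, *conull* and *positive* refer to $I$ on the line and to $I^2$ in the plane. For a set $Y$ of binary sequences, $\Delta(Y)$ is the set of places where two members of $Y$ first differ. We fix an enumeration $\langle C_j;\ j\in\omega\rangle$ of the clopen subsets of $2^\omega$.

We use three standard observations.

**(A)** $\mathbb Q$ remains ccc in generic extensions [JS]. Let $M\subseteq W$ be transitive models of enough of $ZFC$ which contain the parameters and in which $\mathbb Q$ is ccc. Maximality of a countable antichain is $\Pi^1_1$, so a filter generic over $W$ restricts to one generic over $M$. Hence "$p\Vdash\dot r\in B$" is absolute between such models. It follows that this statement and "$B\in I$" are $\Delta^1_2$ in the codes, and that $\dot r$ remains a generic real in extensions. If $M$ is the transitive collapse of a countable elementary submodel, the reals generic over $M$ form a conull Borel set.

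**(B)** A Borel set $B$ is in $I^2$ iff $\Vdash B_{\dot r}\in I$. One direction is Shoenfield absoluteness. For the other, consider the reals generic over a countable model containing the code of $B$. In particular $I^2$ is ccc, because $\mathbb Q*\dot{\mathbb Q}$ is. Also $\Sigma^1_n(I^2)$ implies $\Sigma^1_n(I)$: take a suitable vertical section of $2^\omega\times A$.

**(C)** The completion of $\mathbb Q$ is $\mathrm{Borel}/I$, and every real in the extension is a Borel function of $\dot r$. We say $\mathbb Q$ is *Cohen* if this algebra has a countable dense subset, and *nowhere Cohen* if it has none below any condition. Being Cohen below some condition is $\Sigma^1_2$, since it can be written as
$$\exists q,q_0,q_1,\ldots\in\mathbb Q\ \ \forall p\le q\ \ \exists n\ \ \forall p'\le q_n\ \ \neg(p'\perp p).$$
By the ccc, a forcing which is not Cohen is nowhere Cohen below some condition. Restricting $\mathbb Q$ below a condition enlarges $I$ and $I^2$, so it preserves all measurability hypotheses.

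## § 1. The forcing component

We begin with a form of the Baire category theorem.

**Lemma 1.** *Let $J$ be a $\sigma$-ideal on a Polish space, $K\notin J$ a Borel set, and $\mathcal H$ a countable family of Borel sets. There is a countable family $\mathcal P$ of Borel subsets of $K$, none of them in $J$, with the following property. Whenever $K\subseteq\bigcup_kF_k$ and each $F_k$ is an intersection of members of $\mathcal H$, some $F_k$ includes a member of $\mathcal P$.*

*Proof.* Refine the Polish topology so that $K$ and all members of $\mathcal H$ become clopen [Ke, § 13]. Remove from $K$ all its basic open subsets which lie in $J$. The remainder $K'$ is closed and non-empty, and none of its non-empty relatively open subsets lies in $J$. Let $\mathcal P$ be a countable base of non-empty sets for $K'$. The $F_k$ are closed, so one of them has interior in $K'$. ∎

Forcings which add a dominating real can be handled without a Cohen real. We need the following result.

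**Fact 1** (Brendle – Hjorth – Spinas [BHS]). *Let $A\subseteq\omega^\omega$ be analytic and cofinal in $(\omega^\omega,\le^*)$. There are finite sets $w_\sigma\subseteq\omega$ and finite partial functions $s_\sigma$, for $\sigma\in\omega^{<\omega}$, such that:*

- *$s_{\sigma^\frown i}$ has domain $w_\sigma$, and all its values exceed $i$;*
- *for every $f\in\omega^\omega$, the $s_{f\restriction n}$ have disjoint domains and their union is a member of $A$.*

**Theorem 1.** *Assume $\mathbb Q$ forces that there is a dominating real. Then there is a Borel set $R\subseteq2^\omega\times2^\omega$ such that every $R_z$ is null, and every null set includes $R_z$ for at most countably many $z$.*

*Proof.* Let $d$ be a Borel function such that $d(\dot r)$ is forced to be dominating. Fix a continuous map $z\mapsto D_z$ onto an almost disjoint family of infinite subsets of $\omega$, with distinct $z$ giving distinct sets. Put
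$$W=\{A\subseteq\omega;\ \exists p\ \ p\Vdash\mathrm{ran}(d(\dot r))\cap A=\emptyset\}.$$
This set is closed under subsets. It is also analytic. Indeed, fix maximal antichains deciding the values of $d(\dot r)$. Then $p$ forces the displayed statement iff $p$ is incompatible with all their members which give a value in $A$.

Recall that for every comeager set there are an interval partition $\langle J_n\rangle$ and $u\subseteq\omega$ such that the set contains every $A$ agreeing with $u$ on infinitely many $J_n$.

We claim that $W$ is meager. Otherwise it is comeager in a neighborhood $\{A;\ A\cap m=t\}$. Take $\langle J_n\rangle$ and $u$ for the union of $W$ with the complement of this neighborhood. For each $z$, the set
$$A_z=\omega\setminus\Big(m\cup\bigcup_{n\in D_z}J_n\Big)$$
is included in $t\cup((A_z\cup u)\setminus m)$, which belongs to $W$. So some $p_z$ forces $\mathrm{ran}(d(\dot r))\subseteq m\cup\bigcup_{n\in D_z}J_n$. This range is forced to be infinite, so the $p_z$ form an uncountable antichain, a contradiction.

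Now take $\langle J_n\rangle$ and $u$ for the complement of $W$. No $A\in W$ includes infinitely many $J_n$, since otherwise $A\cap u\notin W$. Define $e(x)(k)=n$ iff $d(x)(k)\in J_n$. Then $e(\dot r)$ is still forced to be dominating. By the choice of $\langle J_n\rangle$, it is forced to take infinitely many values in each $D_z$. Hence the sets
$$R_z=\{x;\ \forall^\infty k\ \ e(x)(k)\notin D_z\}$$
are null.

Let $K$ be a conull Borel set. The analytic set $e[K]$ is cofinal, because $\{x;\ f\le^*e(x)\}$ is conull for every $f$. Apply Fact 1 to it. Call $z$ *bad at* $\sigma$ if every $s_{\sigma^\frown i}$ takes a value in $D_z$. Any $|w_\sigma|+1$ of the sets $D_z$ are pairwise disjoint above some $i$, so at most $|w_\sigma|$ many $z$ are bad at $\sigma$.

Thus all but countably many $z$ are bad at no $\sigma$. For such a $z$ we can choose $f$ recursively so that no $s_{f\restriction(n+1)}$ takes a value in $D_z$. This shows $K\cap R_z\neq\emptyset$. ∎

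For the remaining forcings we first need a supply of null sets. The next lemma is a form of Shelah's theorem that no other Souslin ccc forcing commutes with Cohen forcing. We include a proof.

**Lemma 2** (Shelah [Sh 4]). *Assume $\mathbb Q$ is nowhere Cohen. There are a Borel set $N\subseteq2^\omega\times2^\omega$, a conull Borel set $X_0$, and Borel maps $x\mapsto T_k(x)$ $(k\in\omega)$ into the nowhere dense subtrees of $2^{<\omega}$, such that:*

(i) *every $N_y$ is null;*

(ii) *if $x\in X_0\setminus N_y$, then $y\in[T_k(x)]$ for some $k$.*

*Proof.* Let $H$ be generic for $\mathrm{Col}(\omega,2^\omega)$ and work in $V[H]$. By (C), $\mathbb Q$ is still nowhere Cohen. Let $J$ be the ideal of Borel sets which the countable p.o. $\mathbb Q^V$ forces $\dot r$ to avoid. Then $\mathrm{Borel}/J$ has a countable dense subset.

Let $B$ be the union of a maximal disjoint family of Borel sets in $I\setminus J$, and $B'$ the union of a maximal disjoint family in $J\setminus I$. Both families are countable, so $B\in I$ and $B'\in J$. The two ideals agree outside $B\cup B'$. Since $\mathbb Q$ is nowhere Cohen, the complement of $B\cup B'$ lies in both ideals. So the complement of $B$ is in $J$.

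Back in $V$, we have a $\mathrm{Col}(\omega,2^\omega)$-name $\dot B$ for a null Borel set such that the product $\mathrm{Col}(\omega,2^\omega)\times\mathbb Q$ forces $\dot r\in\dot B$. Let $M$ be the transitive collapse of a countable elementary submodel containing these objects. The space of functions from $\omega$ to $(2^\omega)^M$ can be identified with a comeager subset of $2^\omega$.

Let $N_y$ be the interpretation of $\dot B$ by $y$ if $y$ is collapse-generic over $M$, and let $N_y=\emptyset$ otherwise. The set $N$ is both analytic and coanalytic, and (i) follows from (A).

Let $X_0$ be the set of $\mathbb Q$-generic reals over $M$. If $x\in X_0$ and $y$ is collapse-generic over $M[x]$, then $x\in N_y$ by the product lemma. The dense sets of $M[x]$ can be listed in a Borel way through their names in $M$, and this gives the trees $T_k(x)$. Put $T_k(x)=\emptyset$ for $x\notin X_0$. ∎

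**Lemma 3.** *Assume no condition forces that there is a dominating real, and let $\dot m$ be a name for an element of $\omega^\omega$. Then*
$$S(\dot m)=\{f;\ \exists p\ \ p\Vdash\forall n\ f(n)\le\dot m(n)\}$$
*is analytic, and there are functions $h_j$ $(j\in\omega)$ such that each of its members is bounded everywhere by some $h_j$.*

*Proof.* Analyticity is checked as for $W$ above. Suppose there are no such $h_j$. Then $S(\dot m)$ includes the branches of a superperfect tree [Ke, 21.23]. So there are nodes $t_\sigma$ $(\sigma\in\omega^{<\omega})$ with
$$t_\sigma\subset t_{\sigma^\frown i},\qquad t_{\sigma^\frown i}(|t_\sigma|)\ge i,\qquad\bigcup_nt_{f\restriction n}\in S(\dot m)\ \text{ for all }f.$$
In the extension, the $\sigma$ for which $t_\sigma$ is bounded by $\dot m$ form a finitely branching tree. Let $\dot g$ bound all its branches. Every $f\in V$ is then forced by some condition to lie below $\dot g$.

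On the other hand, $\dot g$ is forced not to be dominating. By the ccc, countably many ground model functions suffice to witness this. A function $f$ eventually dominating all of them satisfies $\Vdash f\not\le^*\dot g$, a contradiction. ∎

We take Cohen forcing $\mathbb C$ to consist of the finite sequences of clopen subsets of $2^\omega$. For an infinite sequence $c$ of clopen sets and $z\in2^\omega$, define $y(z,c)\in2^\omega$ by
$$y(z,c)(n)=1\iff z\in c(n).$$
The last paragraph of the next proof is the covering argument of [CP] and [Br, Theorem 1].

**Theorem 2.** *Assume $\mathbb Q$ is nowhere Cohen and no condition forces that there is a dominating real. Let $N$ be as in Lemma 2, and let $c$ be Cohen over $V$. Then in $V[c]$ every null set includes $N_{y(z,c)}$ for at most countably many $z\in2^\omega\cap V$.*

*Proof.* The *modulus* of a nowhere dense tree $T$ sends $m$ to the least $\ell\ge m$ such that every $s\in2^m$ has an extension in $2^\ell\setminus T$. A smaller tree has a smaller modulus.

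In $V$, let $\dot m_k$ name the modulus of $T_k(\dot r)$. By Lemma 3, choose $h_j$ $(j\in\omega)$ which work for all the sets $S(\dot m_k)$. That they do so is a $\Pi^1_1$ statement, so it remains true in $V[c]$. The conclusions of Lemma 2 also persist, by (A).

Work in $V[c]$, and let $K\subseteq X_0$ be a conull Borel set. Apply Lemma 1 to $K$ and the sets $\{x;\ s\in T_k(x)\}$, obtaining $\mathcal P$. For $P\in\mathcal P$ put
$$T_{k,P}=\bigcap_{x\in P}T_k(x).$$
Some condition forces $\dot r\in P$, and hence forces $T_{k,P}\subseteq T_k(\dot r)$. So the modulus of $T_{k,P}$ belongs to $S(\dot m_k)$ and is bounded by some $h_j$.

If $K\cap N_y=\emptyset$, then by Lemma 2(ii) the sets $\{x;\ y\in[T_k(x)]\}$ cover $K$. Each is an intersection of sets of the chosen form, so $y\in[T_{k,P}]$ for some $k$ and $P$. There are only countably many trees $T_{k,P}$. It therefore suffices to prove that a tree $T\in V[c]$ whose modulus is bounded by some $h\in V$ has $y(z,c)$ as a branch for only countably many $z\in V$.

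Suppose not. Since $\mathbb C$ is countable, there are $\sigma\in\mathbb C$ and an infinite set $Y\in V$ such that $\sigma$ forces both that the modulus of $\dot T$ is bounded by $h$ and that $y(z,\dot c)\in[\dot T]$ for all $z\in Y$. Let $m=|\sigma|$. Shrinking $Y$, assume that $\sigma$ gives the same value $s$ to all $y(z,\dot c)\restriction m$ for $z\in Y$. Choose distinct $z_t\in Y$, one for each $t\in2^{h(m)}$ extending $s$. Extend $\sigma$ to $\tau$ of length $h(m)$ so that
$$z_t\in\tau(n)\iff t(n)=1\qquad(m\le n<h(m)).$$
Then $\tau$ forces every such $t$ into $\dot T$. This contradicts the bound on the modulus. ∎

**Corollary 1.** *If $\mathbb Q$ is not Cohen, then $add(I)=\omega_1$ and $cof(I)=2^\omega$ after adding one Cohen real.*

*Proof.* Restrict $\mathbb Q$ below a condition $q$ so that Theorem 1 or Theorem 2 applies. The hypothesis of Theorem 1 persists to $V[c]$ by (A) and Shoenfield absoluteness. In either case, intersecting the resulting sets with $Z_q$ gives continuum many null sets of which each null set includes only countably many. ∎

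For the ideal of Lebesgue null sets this is due to Cichoń and Pawlikowski [CP].

## § 2. The submeasure component

A *Maharam submeasure for* $I$ is a monotone subadditive function $\nu$ from the Borel sets to $[0,1]$ which vanishes exactly on the null sets and satisfies $\nu(B_n)\to0$ whenever the $B_n$ decrease to $\emptyset$.

Such a $\nu$ is countably subadditive and continuous along monotone sequences. As for measures, every Borel set is approximated from inside by closed sets, and in the pseudometric $\nu(A\triangle B)$ by clopen sets. Since $\mathbb Q$ is atomless, $2^\omega$ has finite partitions into Borel sets of arbitrarily small submeasure.

**Fact 2** (Shelah [Sh 3], Veličković [Ve]; see also [FZ]). *If no condition forces that there is a Cohen real, then there is a Maharam submeasure for $I$.*

For such a $\nu$ and a Borel set $A$, put
$$\rho(A)=\sup\{\varepsilon\ge0;\ \text{for every }n,\ A\text{ has }n\text{ disjoint Borel subsets of submeasure}\ge\varepsilon\}.$$
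Clearly $\rho(B)\ge\rho(A)-\nu(A\setminus B)$.

**Fact 3** (Kalton – Roberts [KR]). *If $A$ is positive and $\rho(A)=0$, then there is a Borel probability measure on $A$ whose null sets are the members of $I$ included in $A$.*

For the rest of this section we assume that **$\nu$ is a Maharam submeasure for $I$, and $\rho(A)>0$ for every positive Borel set $A$.** Such submeasures exist by Talagrand [Ta 2]. Farah and Zapletal [FZ] used this situation to refute Fubini's theorem for $I$. We use it to obtain localization in the plane.

For $w\in\omega^\omega$ and strictly increasing $g\in\omega^\omega$, call $S\subseteq\omega$ *$(g,w)$-sparse* if $S\cap g(0)=\emptyset$ and $|S\cap[g(n),g(n+1))|\le w(n)$ for all $n$.

**Lemma 4.** *There is $w\in\omega^\omega$ such that for every strictly increasing $g$ there is a Borel set $R\subseteq2^\omega\times(2^\omega\times2^\omega)$ with the following properties.*

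(i) *Every $R_z$ is in $I^2$.*

(ii) *If $\bigcup_{z\in Y}R_z\in I^2$, then there is a $(g,w)$-sparse $S$ such that $Y$ is covered by countably many closed sets $F$ with $\Delta(F)\subseteq S$.*

*Proof.* For each $n$, partition $2^\omega$ into Borel sets $U_{n,v}$ $(v<m_n)$ of submeasure at most $4^{-n}$. Put $w(n)=(n+1)m_n$.

Let $g$ be given. For each $j\le n$ with $\rho(C_j)>0$, choose disjoint Borel sets $D_{n,j,\pi}\subseteq C_j$ of submeasure greater than $\rho(C_j)/2$, one for *every* function $\pi$ from the binary sequences of length $g(n+1)$ to $m_n$. For a sequence $s$ of this length let
$$H_{n,s}=\bigcup_{j,\pi}D_{n,j,\pi}\times U_{n,\pi(s)},\qquad R_z=\bigcap_k\bigcup_{n\ge k}H_{n,z\restriction g(n+1)}.$$
Every vertical section of $H_{n,s}$ has submeasure at most $(n+1)4^{-n}$. So all vertical sections of $R_z$ are null, and (i) holds.

For (ii), let $K$ be a conull Borel subset of the plane disjoint from $R_z$ for all $z\in Y$. Apply Lemma 1 to $K$ and the complements of the $H_{n,s}$, obtaining $\mathcal P=\{P_i;\ i\in\omega\}$. Put
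$$S^i_n=\{s;\ P_i\cap H_{n,s}=\emptyset\}.$$
For each $z\in Y$, Lemma 1 gives an $i$ such that $z\restriction g(n+1)\in S^i_n$ for almost all $n$.

We claim that for each $i$ we have $|S^i_n|<m_n$ for almost all $n$. By (B), some condition forces that the section of $P_i$ at $\dot r$ is non-empty. So by (A) there is a positive Borel set $A$ with $(P_i)_x\ne\emptyset$ for all $x\in A$. Choose $j$ with $\nu(C_j\triangle A)<\rho(A)/3$. Then
$$\rho(C_j)/2>\rho(A)/3>\nu(C_j\setminus A),$$
so for $n\ge j$ every $D_{n,j,\pi}$ meets $A$.

Suppose $n\ge j$ and $|S^i_n|\ge m_n$. Choose $\pi$ mapping $S^i_n$ onto $m_n$. Take $x\in A\cap D_{n,j,\pi}$ and $x'\in(P_i)_x$. The sets $U_{n,\pi(s)}$ with $s\in S^i_n$ cover $2^\omega$, so $(x,x')\in P_i\cap H_{n,s}$ for some $s\in S^i_n$. This contradiction proves the claim.

Let $S_n$ be the union of those $S^i_n$ with $i\le n$ and $|S^i_n|<m_n$. Then $|S_n|\le w(n)$, and each $z\in Y$ satisfies $z\restriction g(n+1)\in S_n$ for almost all $n$. Since $|\Delta(S_n)|\le|S_n|$, the set
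$$S=\bigcup_n\big(\Delta(S_n)\cap[g(n),g(n+1))\big)$$
is $(g,w)$-sparse. Finally, $Y$ is covered by the closed sets
$$F_{k,s}=\{z;\ z\restriction g(k)=s\ \wedge\ \forall n\ge k\ \ z\restriction g(n+1)\in S_n\},$$
and $\Delta(F_{k,s})\subseteq S$. ∎

The next lemma adapts Talagrand's proof that rapid filters are not Lebesgue measurable [Ta 1]. The sets $b_s$ describe a splitting real, as in [Ve], and we need uniform lower bounds for them.

**Lemma 5.** *There are a positive Borel set $E$ and clopen sets $b_s$ $(s\in\omega)$ with the following property. For every $w$ and every positive closed $P\subseteq E$ there is a strictly increasing $g$ such that, for every $(g,w)$-sparse $S$, the set $P$ meets both $\bigcap_{s\in S}b_s$ and $\bigcap_{s\in S}(2^\omega\setminus b_s)$.*

*Proof.* Write $b^1=b$ and $b^0=2^\omega\setminus b$. Since $\rho(2^\omega)>0$, the pseudometric $\nu(A\triangle B)$ is not totally bounded. So there are $\delta>0$ and clopen sets $b_s$ with $\nu(b_s\triangle b_t)\ge\delta$ for $s\neq t$. Passing to a subsequence, assume that
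$$\theta_i(A)=\lim_s\nu(A\cap b^i_s)\qquad(i<2)$$
exists for all clopen $A$, and hence for all Borel $A$. The $\theta_i$ are monotone, subadditive and bounded by $\nu$, so they are countably subadditive.

By the ccc there are Borel sets $E_i$ such that $\theta_i(E_i)=0$, while $\theta_i(A)>0$ for every positive $A$ disjoint from $E_i$. Let $E=2^\omega\setminus(E_0\cup E_1)$. We have $\nu((b_s\triangle b_t)\cap E_i)\to0$ as $s,t\to\infty$, so $E$ is positive.

For $0<\varepsilon\le\nu(E)$ let
$$\gamma(\varepsilon)=\min\Big(\varepsilon,\ \tfrac12\inf\{\theta_i(A);\ i<2,\ A\subseteq E,\ \nu(A)\ge\varepsilon\}\Big).$$
This function is non-decreasing. It is also strictly positive. Otherwise there would be $i$ and sets $A_k\subseteq E$ with $\nu(A_k)\ge\varepsilon$ and $\theta_i(A_k)\le2^{-k}$. Then $A=\limsup_kA_k$ would satisfy $\nu(A)\ge\varepsilon$ and $\theta_i(A)=0$.

Put $\nu'(A)=\nu(A\cap E)$. Let $\mathcal A_s$ be the finite algebra generated by the $C_j$ and $b_j$ with $j<s$. Thinning out the sequence recursively, we may assume that
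$$\nu'(A\cap b^i_s)\ge\gamma(\nu'(A))\quad\text{whenever }i<2,\ A\in\mathcal A_s\text{ and }\nu'(A)>0.\tag{1}$$

Now let $w$ and $P$ be given. Define
$$\varepsilon_0=\nu(P),\qquad\varepsilon_{n+1}=\tfrac12\gamma^{w(n)}(\varepsilon_n/2),$$
where the exponent denotes iteration. Choose a strictly increasing $g$ such that $\mathcal A_{g(n)}$ contains a set $A_n$ with $\nu(A_n\triangle P)<\varepsilon_{n+1}$.

Let $S$ be $(g,w)$-sparse, fix $i<2$, and put $B_n=\bigcap\{b^i_s;\ s\in S\cap g(n)\}$. We show by induction that $\nu'(P\cap B_n)\ge\varepsilon_n$. This is clear for $n=0$. If it holds for $n$, then $A_n\cap B_n\in\mathcal A_{g(n)}$ and $\nu'(A_n\cap B_n)\ge\varepsilon_n/2$. Apply (1) to the members of $S\cap[g(n),g(n+1))$ in increasing order. This gives $\nu'(A_n\cap B_{n+1})\ge2\varepsilon_{n+1}$, and so $\nu'(P\cap B_{n+1})\ge\varepsilon_{n+1}$.

The sets $P\cap B_n$ are therefore non-empty. They are compact and decreasing, so they have a common point. ∎

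## § 3. The descriptive part

Measurability of $\Sigma^1_2$ sets enters through the following version of Ulam's matrix argument.

**Lemma 6.** *Let $J$ be $I$ or $I^2$, and assume $\Sigma^1_2(J)$ and $\omega_1^{L[a]}=\omega_1$. If $R$ is Borel and $R_z\in J$ for all $z\in2^\omega$, then $\bigcup\{R_z;\ z\in2^\omega\cap L[a]\}\in J$.*

*Proof.* Call this union $W$, and use the canonical good $\Sigma^1_2(a)$ well-ordering of $2^\omega\cap L[a]$. For each $z$ let $e_z$ be the least enumeration in $L[a]$, in type $\omega$ and possibly with repetitions, of the reals up to and including $z$. For $x\in W$ let $z(x)$ be the least $z$ with $x\in R_z$. The sets
$$W_{u,n}=\{x\in W;\ e_{z(x)}(n)=u\}\qquad(u\in2^\omega\cap L[a],\ n\in\omega)$$
are $\Sigma^1_2$, and for fixed $n$ they are pairwise disjoint.

For each $u$, the union $\bigcup_nW_{u,n}$ includes all of $W$ apart from countably many $R_z$. So if $W\notin J$, there is a single $n$ such that $W_{u,n}\notin J$ for uncountably many $u$. Being measurable, these sets include disjoint Borel sets outside $J$. This contradicts the ccc. ∎

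**Theorem 3.** *Assume some condition forces that there is a dominating real. Then $\Sigma^1_2(I)$ is equivalent to $\forall a\;(\omega_1^{L[a]}<\omega_1)$.*

**Theorem 4.** *Assume $\mathbb Q$ is not Cohen. Then $\Sigma^1_2(I^2)$ and $\Sigma^1_3(I)$ together imply $\forall a\;(\omega_1^{L[a]}<\omega_1)$. In particular, so does $\Sigma^1_3(I^2)$.*

**Corollary 2.** *If $\mathbb Q$ is not Cohen and $(U_I)$ holds for projective sets, then $\forall a\;(\omega_1^{L[a]}<\omega_1)$.*

**Corollary 3.** *Fix a definition which provably gives an atomless Souslin ccc forcing with a generic real, other than Cohen forcing. The following theories are equiconsistent.*

(a) $ZFC$ + *there is an inaccessible cardinal.*

(b) $ZF+DC+(U_I)$.

(c) $ZF+DC$ + *every subset of the plane is $I^2$-measurable.*

(d) $ZFC+\Sigma^1_3(I^2)$.

**Corollary 4.** *Assume $\mathbb Q$ is not Cohen, $\Sigma^1_2(I)$ holds, and $\Sigma^1_4$ statements are absolute between $V$ and its Cohen extension. Then $\forall a\;(\omega_1^{L[a]}<\omega_1)$.*

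If $\mathbb Q$ is Cohen, then $I$ is Borel isomorphic to the meager ideal, apart from a null set. By the Kuratowski–Ulam theorem and (\*), the theories (b), (c) and (d) are then equiconsistent with $ZFC$. So Corollary 3 completes the classification.

Theorem 3 extends the result for Hechler forcing in [BL 1]. The proof of Corollary 4 follows that of [Br, Theorem 4].

*Proof of Theorem 3.* For the forward direction, restrict $\mathbb Q$ below the given condition and take $R$ from Theorem 1. If $\omega_1^{L[a]}=\omega_1$, Lemma 6 gives a null set including uncountably many $R_z$, a contradiction.

The converse is Solovay's argument. If $L[a]$ has only countably many reals and contains the parameters of $\mathbb Q$, then the reals generic over $L[a]$ form a conull Borel set. On this set every $\Sigma^1_2(a)$ set agrees with a Borel set. ∎

*Proof of Theorem 4.* Suppose $\omega_1^{L[a]}=\omega_1$. By (C) we may assume that $\mathbb Q$ is nowhere Cohen. By Theorem 3 we may assume that no condition forces a dominating real. Three cases remain.

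*Case 1: some condition forces that there is a Cohen real.* Restrict $\mathbb Q$ below it, and let $\varphi$ be a Borel function such that $\varphi(\dot r)$ is forced to be $\mathbb C$-generic over $V$. With $N$ as in Lemma 2, put
$$R_z=\{(x,x');\ x'\in N_{y(z,\varphi(x))}\}.$$
All vertical sections of $R_z$ are null. By Lemma 6 there is a conull Borel subset $K$ of the plane disjoint from $R_z$ for all $z\in L[a]$. Each of these disjointness statements is $\Pi^1_1$, and so persists to extensions.

Let $r$ be $\mathbb Q$-generic over $V$, and let $c=\varphi(r)$. By (B), $K_r$ is conull in $V[r]$. So $V[r]$ satisfies
$$\exists x\ (\varphi(x)=c\ \wedge\ K_x\text{ is conull}).$$
This statement is $\Sigma^1_2$ by (A), so it holds in $V[c]$. For a witness $x\in V[c]$, the conull set $K_x$ is disjoint from $N_{y(z,c)}$ for all $z\in2^\omega\cap L[a]$. There are uncountably many such $z$ in $V[c]$, contradicting Theorem 2.

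If Case 1 fails, Fact 2 provides a Maharam submeasure $\nu$ for $I$.

*Case 2: $\rho(A)=0$ for some positive Borel set $A$.* The measure given by Fact 3 is atomless, so it is Borel isomorphic to Lebesgue measure. Thus $\Sigma^1_3(I)$ implies that all $\Sigma^1_3$ sets are Lebesgue measurable. This contradicts (\*\*).

*Case 3: $\rho(A)>0$ for every positive Borel set $A$.* Let $\mathcal F$ be Raisonnier's filter [Ra]. It consists of the $S\subseteq\omega$ such that $2^\omega\cap L[a]$ is covered by countably many closed sets $F$ with $\Delta(F)\subseteq S$.

Intersecting two such covers shows that $\mathcal F$ is a filter. It is proper because $2^\omega\cap L[a]$ is uncountable, and it is $\Sigma^1_3$ because $2^\omega\cap L[a]$ is $\Sigma^1_2$. Let $w$ be as in Lemma 4. By Lemmas 4 and 6, $\mathcal F$ contains a $(g,w)$-sparse set for every strictly increasing $g$.

Take $E$ and the $b_s$ from Lemma 5, and consider the $\Sigma^1_3$ set
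$$A=\{x;\ \{s;\ x\in b_s\}\in\mathcal F\}.$$
It is $I$-measurable, so there is a positive closed $P\subseteq E$ which is either included in $A$ or disjoint from it. Let $g$ be given by Lemma 5 for $w$ and $P$, and let $S\in\mathcal F$ be $(g,w)$-sparse. A point of $P$ lying in all $b_s$ with $s\in S$ belongs to $A$. A point of $P$ lying in none of them does not. Both kinds of point exist, which is the final contradiction. ∎

*Proof of Corollary 2.* Uniformizing the graph of a characteristic function shows that projective subsets of the line are $I$-measurable.

Let $A$ be a projective subset of the plane. For every $x$ there are Borel sets $B\subseteq A_x\subseteq B'$ with $B'\setminus B$ null. By (A), this is a projective relation between $x$ and codes for $B$ and $B'$. Choose such codes by a Borel function on a conull Borel set $X$. The sets
$$\{(x,x');\ x\in X,\ x'\in B(x)\}\quad\text{and}\quad\{(x,x');\ x\in X,\ x'\in B'(x)\}$$
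are both analytic and coanalytic, hence Borel. They show that $A$ is $I^2$-measurable. Now apply Theorem 4. ∎

*Proof of Corollary 3.* In the choiceless theories, membership of a Borel set in $I$ is understood through the $\Delta^1_2$ definition in (A).

Solovay's construction leads from (a) to (b). The proof of Corollary 2, applied to arbitrary sets, shows that (b) implies (c).

Given a model of (c), force over its $L(\mathbb R)$ with the countable partial functions from $\omega_1$ to $\mathbb R$. By $DC$ this adds no reals, and the extension satisfies $ZFC$. Since $\Sigma^1_3(I^2)$ is a projective statement, the extension is a model of (d).

Finally, by Theorem 4, (d) implies that $\omega_1$ is inaccessible in $L$. ∎

*Proof of Corollary 4.* By (C) and Theorem 3 we may assume the hypotheses of Theorem 2. Suppose $\omega_1^{L[a]}=\omega_1$. By Lemma 6, $V$ satisfies
$$\forall c\ \exists B\ \big(B\text{ is a null Borel set}\ \wedge\ \forall z\in2^\omega\cap L[a]\ \ N_{y(z,c)}\subseteq B\big).$$
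This sentence is $\Pi^1_4$, so it holds in the Cohen extension. Applied to the Cohen real itself, it contradicts Theorem 2. ∎

**Questions.** *1) Suppose $\mathbb Q$ is not Cohen. Does $\Sigma^1_3(I)$ alone imply $\forall a\;(\omega_1^{L[a]}<\omega_1)$? Does $I$-measurability of all projective subsets of the line?* (By Theorem 3 and (\*\*), a counterexample adds no dominating real and is nowhere a measure algebra.)

*2) Is the answer positive for the null ideal of every atomless Maharam submeasure?* (In Case 3 the plane was used only for the localization in Lemma 4.)

## References

[BHS] J. Brendle, G. Hjorth and O. Spinas, *Regularity properties for dominating projective sets*, Annals of Pure and Applied Logic, vol. 72 (1995), pp. 291–307.

[BL 1] J. Brendle and B. Löwe, *Solovay-type characterizations for forcing-algebras*, Journal of Symbolic Logic, vol. 64 (1999), pp. 1307–1323.

[BL 2] J. Brendle and B. Löwe, *Eventually different functions and inaccessible cardinals*, Journal of the Mathematical Society of Japan, vol. 63 (2011), pp. 137–151.

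[Br] J. Brendle, *Amoeba-absoluteness and projective measurability*, Journal of Symbolic Logic, vol. 58 (1993), pp. 1284–1290.

[CP] J. Cichoń and J. Pawlikowski, *On ideals of subsets of the plane and on Cohen reals*, Journal of Symbolic Logic, vol. 51 (1986), pp. 560–569.

[FZ] I. Farah and J. Zapletal, *Between Maharam's and von Neumann's problems*, Mathematical Research Letters, vol. 11 (2004), pp. 673–684.

[HS 1] H. Horowitz and S. Shelah, *On the classification of definable ccc forcing notions*, preprint, 2016.

[HS 2] H. Horowitz and S. Shelah, *Saccharinity with ccc*, arXiv:1610.02706.

[JS] H. Judah and S. Shelah, *Souslin forcing*, Journal of Symbolic Logic, vol. 53 (1988), pp. 1188–1207.

[Ke] A. S. Kechris, *Classical descriptive set theory*, Springer, New York, 1995.

[KR] N. J. Kalton and J. W. Roberts, *Uniformly exhaustive submeasures and nearly additive set functions*, Transactions of the American Mathematical Society, vol. 278 (1983), pp. 803–816.

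[Ra] J. Raisonnier, *A mathematical proof of S. Shelah's theorem on the measure problem and related results*, Israel Journal of Mathematics, vol. 48 (1984), pp. 48–56.

[Sh 1] S. Shelah, *Can you take Solovay's inaccessible away?*, Israel Journal of Mathematics, vol. 48 (1984), pp. 1–47.

[Sh 2] S. Shelah, *On measure and category*, Israel Journal of Mathematics, vol. 52 (1985), pp. 110–114.

[Sh 3] S. Shelah, *How special are Cohen and random forcings, i.e. Boolean algebras of the family of subsets of reals modulo meagre or null*, Israel Journal of Mathematics, vol. 88 (1994), pp. 159–174.

[Sh 4] S. Shelah, *Properness without elementaricity*, Journal of Applied Analysis, vol. 10 (2004), pp. 169–289.

[So] R. M. Solovay, *A model of set-theory in which every set of reals is Lebesgue measurable*, Annals of Mathematics, vol. 92 (1970), pp. 1–56.

[Ta 1] M. Talagrand, *Compacts de fonctions mesurables et filtres non mesurables*, Studia Mathematica, vol. 67 (1980), pp. 13–43.

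[Ta 2] M. Talagrand, *Maharam's problem*, Annals of Mathematics, vol. 168 (2008), pp. 981–1009.

[Ve] B. Veličković, *CCC forcing and splitting reals*, Israel Journal of Mathematics, vol. 147 (2005), pp. 209–220.
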